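\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}{Corollary}
\renewcommand{\thecorL}{\Alph{corL}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}

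\title{On the Tate--Shafarevich group and the packing density of\\ $y^2=x^3+bx+t^{3^n+1}$ in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leterrier showed that the elliptic curve $y^2=x^3+bx+t^{3^n+1}$ has rank $r=2\cdot 3^n$ over $\F_{3^{2n}}(t)$ for suitable $b$, and bounded the density of its narrow Mordell--Weil lattice from below. For every $n$, we determine the regulator of this curve and the structure of its Tate--Shafarevich group, whose exponent is $3^{\lfloor n/6\rfloor}$. We also construct points showing that Shioda's bound on the minimal norm is asymptotically sharp along composite $n$.

This gives the exact density of the full Mordell--Weil lattice. For the narrow lattice, it replaces the lower bound $r^{-(1/12+o(1))r}$ by the true order of magnitude $\exp\big(-(c+o(1))\,r\sqrt{\log r}\,\big)$, where $c=\sqrt{\pi^3\log 3/192}$.
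\end{abstract}

\section{Introduction and main results}

The density of the Mordell--Weil lattices of Elkies \cite{El1} and Shioda \cite{Sh} is estimated from two inequalities. One is a lower bound on heights. The other is an upper bound on the regulator, obtained by discarding the Tate--Shafarevich group from the Birch--Swinnerton-Dyer formula. We measure what is lost in both steps for the family studied by Leterrier \cite{Le1}.

Let $n\geq1$, $q=3^n$, $k=\F_{q^2}$ and $K=k(t)$. Fix $b\in\F_q^\times$ with $b^{(q-1)/2}=(-1)^{n+1}$, and consider the elliptic curve
\begin{equation}
E\;:\;y^2=x^3+bx+t^{q+1}
\end{equation}
over $K$, with the height $\hat h(P)=\lim_j 4^{-j}\deg x(2^jP)$. Let $M_n=E(K)$ be its Mordell--Weil lattice. Let $L_n\subset M_n$ be the narrow lattice, formed by the points with non-singular reduction everywhere. For a lattice $L$ of rank $r$ with shortest non-zero length $\lambda_1(L)$, the center density and the packing density are
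\[
\delta(L)=\frac{(\lambda_1(L)/2)^r}{\operatorname{covol}(L)},\qquad D(L)=\frac{\pi^{r/2}}{\Gamma(r/2+1)}\,\delta(L).
\]
We abbreviate $\ell_n=\lambda_1(L_n)^2$ and $\Sha=\Sha(E/K)$.

The main theorem of \cite{Le1} states that $L(E/K,T)=(1-q^2T)^{2q}$. It implies that both lattices have rank $r=2q$, and it determines the product $|\Sha|\cdot\Reg(E/K)$. The inequalities $|\Sha|\geq1$ and $\ell_n\geq 3^{n-1}+1$ then give
\begin{equation}\label{eq:old}
\delta(L_n)\geq\Big(\frac{3^{n-1}+1}{4}\Big)^{q}\,3^{-n(3^{n-1}-1)/2-1/2},
\qquad\text{hence}\qquad D(L_n)\geq r^{-(1/12+o(1))r}.
\end{equation}
This set records in dimensions $162$ and $486$. Two questions are raised in \cite[\S3.3]{Le1}: whether $\Sha$ is non-trivial for large $n$, and whether the bound on $\ell_n$ is sharp.

Our first result computes the two factors of the product separately. Let $\tau(n,j)$ be the coefficient of $X^j$ in $(X^{-1}+1+X)^n$, and put
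\begin{equation}\label{eq:rho}
a_n(w)=\sum_{l\geq1\text{ odd}}\tau(n,lw),\qquad \rho_n=4\sum_{w\geq1}w\,a_n(w)-2a_n(1).
\end{equation}
Choose $\beta\in k$ with $\beta^2=-b$. The automorphism $\omega:(x,y)\mapsto(x+\beta,y)$ of $E$ satisfies $1+\omega+\omega^2=0$, so $\varpi=\omega-\omega^2$ satisfies $\varpi^2=-3$. The finite $3$-group $\Sha$ is a $\Z[\omega]$-module, and it is determined by the dimensions of the quotients $\varpi^j\Sha/\varpi^{j+1}\Sha$.

\begin{thmL}\label{thm:A}
Let $n\geq1$.
\begin{enumerate}
\item We have $\Reg(E/K)=3^{\rho_n-q}$ and $\log_3|\Sha|=n(3^{n-1}-1)+q-1-\rho_n$.
\item For every $w\geq2$, the dimension of $\varpi^{w-2}\Sha/\varpi^{w-1}\Sha$ over $\F_3$ is
\[
2(n-w)\,a_n(w)-2(n+w+1)\,a_n(w+1)+2n\big(a_{n-1}(w)-a_{n-1}(w+1)\big).
\]
\item The exponent of $\Sha$ is $3^{\lfloor n/6\rfloor}$. In particular, $\Sha$ is trivial if and only if $n\leq5$.
\end{enumerate}
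\end{thmL}

Our second result produces short vectors in the narrow lattice.

\begin{thmL}\label{thm:B}
Let $d$ be a positive divisor of $2n$ with $d<n$. Then $L_n$ contains a point with polynomial coordinates and height $3^{n-1}+3^{n-1-d}$. Therefore
\[
3^{n-1}+1\;\leq\;\ell_n\;\leq\;3^{n-1}\,(1+3^{-d}).
\]
\end{thmL}

One may take $d=2$ for all $n\geq3$, and some $d\geq\sqrt n$ for all composite $n$. Together, the two theorems describe the densities as follows.

\begin{corL}\label{cor:A}
Let $r=2q$ and $c=\sqrt{\pi^3\log 3/192}\simeq0.4212$.
\begin{enumerate}
\item For every $n\geq1$,
\[
\delta(M_n)=\Big(\frac{q+1}{12}\Big)^{q}3^{(q-\rho_n)/2},\qquad
\delta(L_n)=\Big(\frac{\ell_n}{4}\Big)^{q}3^{(q-\rho_n)/2-1}.
\]
\item As $n\to\infty$,
\[
D(M_n)^{1/r}\sim\frac{\sqrt{\pi e}}{2}\,e^{-c\sqrt{\log r}},\qquad
D(L_n)^{1/r}\sim\theta_n\,\frac{\sqrt{\pi e}}{2}\,e^{-c\sqrt{\log r}},
\]
where $1\leq\theta_n\leq\sqrt{10/9}$, and $\theta_n\to1$ along composite $n$. In particular, $\log D(L_n)=-c\,r\sqrt{\log r}+O(r)$ for all $n$.
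\item We have $D(L_n)\geq2^{-r}$ if and only if $n\leq5$.
\end{enumerate}
\end{corL}

The first values are listed below. The last two columns are lower bounds on $\log_2\delta(L_n)$, rounded to one decimal.

\begin{center}
\begin{tabular}{ccccccc}
\hline
$n$ & rank & $\rho_n$ & $\Sha$ & $\ell_n$ & from \eqref{eq:old} & from corollary \ref{cor:A}\\
\hline
1 & 6 & 2 & $0$ & 2 & $-3.8$ & $-3.8$\\
2 & 18 & 12 & $0$ & 4 & $-4.0$ & $-4.0$\\
3 & 54 & 50 & $0$ & 10 & 15.9 & 15.9\\
4 & 162 & 184 & $0$ & 28 to 30 & 144.2 & 144.2\\
5 & 486 & 642 & $0$ & 82 to 90 & 741.1 & 741.1\\
6 & 1458 & 2172 & $(\Z/3)^{8}$ & 244 to 246 & 3172.0 & 3178.4\\
7 & 4374 & 7198 & $(\Z/3)^{84}$ & 730 to 810 & 12388.9 & 12455.5\\
8 & 13122 & 23504 & $(\Z/3)^{544}$ & 2188 to 2214 & 45815.2 & 46246.3\\
\hline
\end{tabular}
\end{center}

Thus \eqref{eq:old} improves for every $n\geq6$, by a factor $|\Sha|^{1/2}=r^{(1/12+o(1))r}$. In dimensions $162$ and $486$, the covolume bound of \cite{Le1} turns out to be exact. By part 3 of the corollary, the lattices $L_n$ with $n\geq6$ stay below the Minkowski--Hlawka bound, so they give no further record.

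These curves are studied further in the thesis \cite{Le2}, and ranks of general cubic twists in characteristic $3$ are computed in \cite{Gu}. As far as we know, $\Sha$ and $\ell_n$ had been determined only for a few small $n$, by explicit computation, and we claim no novelty for those cases. For an analogous computation in characteristic $2$, see \cite{El3}.

\subsection{Outline of the proofs}

In section \ref{sec:A} we describe $\Sha$ through the crystalline cohomology of the elliptic surface attached to $E$. Its relevant part splits into modules of rank one over a ramified discrete valuation ring, and Frobenius permutes these up to scalars. The valuations of the scalars are recorded by $3^n$ closed walks of length $2n$. The number $\rho_n$ is the sum of their ranges, and $\Sha$ comes from the intervals that a walk climbs more than once. A typical range has size $\sqrt n$, which explains the term $\sqrt{\log r}$.

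The use of crystalline cohomology for such questions goes back to Shioda \cite{Sh}. It was developed by Dummigan \cite{Du1,Du2} for constant curves over Hermitian function fields, and by Ulmer \cite{Ul} for the Legendre curve. The encoding of Frobenius orbits by words comes from these works, and part 3 of theorem \ref{thm:A} is an analogue of the exponent $p^{\lfloor f/3\rfloor}$ in \cite[Theorem 1.1]{Ul}. Those arguments take place on a product of curves, modulo a group of order prime to $p$. In our case that group would have order $p=3$, so we work on the surface itself.

Theorem \ref{thm:B} is proved in section \ref{sec:B}. An identity between continuants gives a point of very small height on every curve $y^2=x^3-x+c_1t^{3^d+1}+c_0t^2$. We pull this point back along an additive polynomial, using the method of van der Geer and van der Vlugt \cite{GV} for taking quotients of Artin--Schreier curves. Corollary \ref{cor:A} is deduced in section \ref{sec:C}, and subsection \ref{sec:sharp} states what remains open.

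\section{Proof of theorem \ref{thm:A}}\label{sec:A}

\subsection{The elliptic surface}

Put $m=q+1$, $\chi=(q+3)/6$ and $z=1/t$. We use the following results from \cite[Theorem A, Propositions 2.2 and 3.5, \S3.3]{Le1}.

\begin{prop}[Leterrier]\label{prop:Le}
The curve $E$ has good reduction on $\mathbb A^1$. At $\infty$ it has type IV and Tamagawa number $3$, with minimal model
\begin{equation}\label{eq:infty}
y_1^2=x_1^3+bz^{4\chi}x_1+z^2,\qquad (x_1,y_1)=(z^{2\chi}x,\,z^{3\chi}y).
\end{equation}
The group $M_n$ is free of rank $2q$, and $[M_n:L_n]=3$. The group $\Sha$ is a finite $3$-group, and
\begin{equation}\label{eq:BSD}
|\Sha|\cdot\Reg(E/K)=3^{\,n(3^{n-1}-1)-1}.
\end{equation}
\end{prop}

Let $\X\to\mathbb P^1_k$ be the minimal regular model of $E$. We refer to \cite{SS} for the standard facts on elliptic surfaces. For $P\neq O$ in $E(\bar k(t))$, Shioda's formula \cite[Theorem 6.24]{SS} reads
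\begin{equation}\label{eq:height}
\hat h(P)=2\chi+2(P\cdot O)-\begin{cases}2/3&\text{if $P$ reduces to $(0,0)$ on \eqref{eq:infty}},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The smallest value allowed by \eqref{eq:height} is attained by $(0,t^{m/2})$, so
\begin{equation}\label{eq:minM}
\lambda_1(M_n)^2=(q+1)/3.
\end{equation}

We have $b_2(\X)=12\chi-2=2q+4$. By the Shioda--Tate formula, this is also the rank of $\NS(\X)$ over $k$. So $E(K)$ has finite index in $E(\bar k(t))$. The latter group is torsion-free by \eqref{eq:height}, so Galois acts trivially on it:
\begin{equation}\label{eq:geom}
E(\bar k(t))=E(K).
\end{equation}

\begin{lemma}\label{lem:hodge}
We have $H^1(\X,\cO_\X)=H^0(\X,\Omega^1)=0$. The forms $t^{j-1}dt\wedge dx/y$ with $1\leq j\leq\chi-1$ are a basis of $H^0(\X,\Omega^2)$.
\end{lemma}

\begin{proof}
The first higher direct image of $\cO_\X$ on $\mathbb P^1$ is $\cO(-\chi)$, and $\Omega^2$ is the pull-back of $\cO(\chi-2)$. This gives the statements on $\cO_\X$ and $\Omega^2$.

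Over the \'etale cover $u^3+bu=t^m$ of $\mathbb A^1$, the coordinates $(x+u,y)$ identify $\X$ with the constant curve $y^2=x^3+bx$, on which $dy$ is a non-zero invariant differential. Hence $(dy,dt)$ is a basis of $\Omega^1$ above $\mathbb A^1$. A global $1$-form can therefore be written $A\,dy+B\,dt$ with $A,B\in k[t]$.

At the generic point of the identity component above $\infty$, a basis of $\Omega^1$ is $(dx_1,dz)$. There $dy=z^{-3\chi}dy_1$ and
\[
2y_1\,dy_1=bz^{4\chi}dx_1+(4\chi bz^{4\chi-1}x_1+2z)\,dz.
\]
So the coefficient of $dz$ in our form is $Az^{1-3\chi}y_1^{-1}(1+O(z))-Bz^{-2}$. If $A\neq0$, the first term has a pole whose leading coefficient is non-constant on the fiber, and the second term cannot cancel it. Thus $A=0$, and then $B=0$.
\end{proof}

\subsection{A crystalline description of the Tate--Shafarevich group}

Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$. Let $H=H^2_\cris(\X/W)$, with its $\sigma$-linear Frobenius $F$.

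By lemma \ref{lem:hodge} and Serre duality, all Hodge groups of odd total degree vanish. So the Hodge spectral sequence degenerates and $H^1_{\rm dR}=H^3_{\rm dR}=0$. By universal coefficients, $H^1_\cris=H^3_\cris=0$, the crystalline cohomology is torsion-free, and $H/3H=H^2_{\rm dR}$. In particular $H\to H^2(\X,\cO_\X)$ is onto. Let $N$ be its kernel, and put $\Phi=F/3$.

Under these conditions, Mazur's theorem \cite[Theorem 8.26]{BO} states that $F^{-1}(3H)$ maps onto the first step of the Hodge filtration of $H^2_{\rm dR}$. That is,
\begin{equation}\label{eq:mazur}
N=\{v\in H:\Phi v\in H\}.
\end{equation}
Since $\NS(\X)$ has rank $b_2$, we have $H[1/3]=\NS(\X)\otimes W[1/3]$, with $\Phi=1\otimes\sigma$. Hence $\Phi^{2n}=1$.

\begin{prop}\label{prop:coker}
The group $\Sha$ is isomorphic to the torsion subgroup of the cokernel of $\Phi-1:N\to H$, compatibly with pull-back by $\omega$.
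\end{prop}

\begin{proof}
There is a natural isomorphism $\Br(\X)\cong\Sha$, where $E$ is viewed as its own Picard variety \cite[Theorem 3.1]{Ta}, \cite[\S4]{Gr}. As this group is finite, the flat Kummer sequence embeds it in $H^3(\X,\Z_3(1))$. The quotient is the Tate module of $H^3(\X,\mathbb G_m)$, which is torsion-free. So $\Sha$ is the torsion subgroup of $H^3(\X,\Z_3(1))$.

Let $\mathcal N$ be the fiber of $R\Gamma_\cris(\X/W)\to R\Gamma(\X,\cO_\X)$. We use the comparison of flat and crystalline cohomology due to Illusie \cite[II.5]{Il}, in the form of \cite[Theorem 7.3.5]{BL}. It is a functorial exact triangle
\[
R\Gamma(\X,\Z_3(1))\longrightarrow\mathcal N\xrightarrow{\;F/3-1\;}R\Gamma_\cris(\X/W).
\]
Since $H^1(\X,\cO_\X)=0$, we have $H^2(\mathcal N)=N$. Since $H\to H^2(\X,\cO_\X)$ is onto and $H^3_\cris=0$, we have $H^3(\mathcal N)=0$. Hence $H^3(\X,\Z_3(1))=H/(\Phi-1)N$.
\end{proof}

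Pull-back by $\omega$ acts on $E$ as $\omega^{-1}$. This only changes the sign of $\varpi$, and we ignore it.

\subsection{The action of Frobenius}

The group $\mu_m\subset k^\times$ acts on $\X$ by $t\mapsto\zeta t$, and it commutes with $\omega$. Write $H=\bigoplus_{i\in\Z/m}H_i$, where $\zeta$ acts on $H_i$ by the Teichm\"uller lift of $\zeta^i$, and put $N_i=N\cap H_i$. The map $\Phi$ sends $H_i[1/3]$ bijectively to $H_{3i}[1/3]$.

Let $I=\{1,\dots,m-1\}\smallsetminus\{m/2\}$, viewed inside $\Z/m$. Let $\Lambda=\Z[\omega]\otimes W$. It is a discrete valuation ring with uniformizer $\varpi$ and residue field $k$.

\begin{prop}\label{prop:frob}
For $i\in I$, the module $H_i$ is free of rank one over $\Lambda$, and $\Phi(H_i)=\varpi^{-\varepsilon(i)}H_{3i}$, where
\[
\varepsilon(i)=\begin{cases}-1&\text{if } i<m/6,\\ 1&\text{if } i>5m/6,\\ 0&\text{otherwise.}\end{cases}
\]
For $i\in\{0,m/2\}$, the group $H_i/(\Phi-1)N_i$ is torsion-free.
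\end{prop}

\begin{proof}
\textbf{Step 1 --} We compute the ranks. The group $E(K)$ is the quotient of $\NS(\X)$ by the span of the zero section and the three components of the fiber $\X_\infty$. The group $\mu_m$ fixes two of these four curves, so their span involves only the characters $0$ and $m/2$.

Let $\zeta\neq1$ preserve exactly $f$ components of $\X_\infty$. For an automorphism of finite order prime to the characteristic, the Lefschetz number is the Euler characteristic of the fixed locus \cite[Theorem 3.2]{DL}. Outside $\X_\infty$, the fixed locus of $\zeta$ is the elliptic curve above $t=0$. So $\zeta$ has the same Lefschetz number on $\X$ and on $\X_\infty$:
\[
2+(1+f)+\operatorname{tr}\big(\zeta\mid E(K)\big)=1+f.
\]
The trace is therefore $-2$. As the rank is $2(m-1)$, each non-trivial character of $\mu_m$ occurs exactly twice in $E(K)\otimes W[1/3]$. For $i\in I$, it follows that $H_i$ has rank $2$ over $W$ and is killed by $1+\omega+\omega^2$. Being torsion-free, it is free of rank one over $\Lambda$.

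\textbf{Step 2 --} For $i\in I$, define $\varepsilon(i)\in\Z$ by $\Phi(H_i)=\varpi^{-\varepsilon(i)}H_{3i}$. The cup product pairs $H_i$ perfectly with $H_{-i}$. It satisfies $\langle\Phi v,\Phi v'\rangle=\sigma\langle v,v'\rangle$, and the adjoint of $\varpi$ is $-\varpi$. Hence $\varepsilon(-i)=-\varepsilon(i)$. By \eqref{eq:mazur} and Serre duality,
\[
\max(\varepsilon(i),0)=\dim_k H_i/N_i=\dim_k H^2(\X,\cO_\X)_i=\dim_k H^0(\X,\Omega^2)_{-i}.
\]
By lemma \ref{lem:hodge}, this is $1$ if $m-i\leq\chi-1$, that is, if $i>5m/6$. Otherwise it is $0$. This gives the stated values.

\textbf{Step 3 --} For $i\in\{0,m/2\}$, lemma \ref{lem:hodge} gives $N_i=H_i$. So $\Phi$ preserves $H_i$, and $\Phi^{2n}=1$. By Galois descent, $(H_i,\Phi)$ is a sum of copies of $(W,\sigma)$. Finally $W/(\sigma-1)W\cong\Z_3$ is torsion-free.
\end{proof}

\subsection{From Frobenius to closed walks}

We write $x_+=\max(x,0)$.

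\begin{df}
A \emph{closed walk} is a map $h:\Z/2n\to\Z$ with $|h_{j+1}-h_j|\leq1$ for all $j$. Its \emph{range} is $R(h)=\max h-\min h$.

Given integers $a<a'$, call a time $j$ \emph{low} if $h_j\leq a$ and \emph{high} if $h_j\geq a'$. Going once around $\Z/2n$ and ignoring all other times, let $\nu(h;a,a')$ be the number of changes from low to high. We call these changes \emph{upcrossings} of $[a,a']$. For $v\geq1$, put
\[
\ex_v(h)=\sum_{a\in\Z}\big(\nu(h;a,a+v)-1\big)_+.
\]
\end{df}

We have $\nu(h;a,a+v)\geq1$ exactly when $\min h\leq a\leq\max h-v$. Hence
\begin{equation}\label{eq:ex}
\ex_v(h)=\sum_{a\in\Z}\nu(h;a,a+v)-(R(h)-v+1)_+.
\end{equation}

The next lemma computes the invariant factors of a cyclic bidiagonal matrix; compare \cite[\S2]{Ul}. Its proof is the ``elder rule'' of persistent homology.

\begin{lemma}\label{lem:polygon}
Let $h$ be a closed walk, and let $(e_j)_{j\in\Z/2n}$ be a basis of $\Lambda[1/3]^{2n}$. Let $\mathcal T(h)$ be the torsion submodule of the quotient of $V=\bigoplus_j\varpi^{h_j}\Lambda e_j$ by the relations
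\[
\varpi^{\max(h_j,h_{j+1})}(e_{j+1}-e_j),\qquad j\in\Z/2n.
\]
Then $\varpi^{v-1}\mathcal T(h)$ has length $\ex_v(h)$ for every $v\geq1$.
\end{lemma}

\begin{proof}
Consider the polygon with vertex set $\Z/2n$, and give the edge from $j$ to $j+1$ the weight $\max(h_j,h_{j+1})$. Start with no edges, each vertex being the root of its component. Insert the edges in order of non-decreasing weight.

Suppose that an edge of weight $g$ joins two components with roots $x,x'$, where $h_x\geq h_{x'}$. Keep $x'$ as the root of the union, and put $g_x=g$ and $f_x=\varpi^{h_x}(e_x-e_{x'})\in V$. In this way a root always minimizes $h$ on its component. All earlier edges have weight at most $g$. So, modulo their relations, the new relation is $\pm\varpi^{g_x-h_x}f_x$. The last edge closes the polygon, and its relation follows from the others.

Let $x_0$ be the last root. The $f_x$ and $\varpi^{h_{x_0}}e_{x_0}$ form a basis of $V$, because the change of basis is unitriangular. Therefore
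\[
\mathcal T(h)\cong\bigoplus_{x\neq x_0}\Lambda/\varpi^{g_x-h_x}.
\]
The length of $\varpi^{v-1}\mathcal T(h)$ is thus the number of pairs $(x,a)$ with $x\neq x_0$ and $h_x\leq a\leq g_x-v$.

Fix $a\geq\min h$, and stop the process when all edges of weight less than $a+v$ have been inserted. The vertices $x$ counted for this $a$, together with $x_0$, are the roots of the components that contain a low time for $[a,a+v]$. There are $\nu(h;a,a+v)$ such components if a high time exists, and one otherwise. Summing over $a$ proves the lemma.
\end{proof}

A \emph{word} is an element $s=(s_1,\dots,s_n)$ of $\{-1,0,1\}^n$. Extend it by $s_{j+n}=-s_j$, and put $S_j=s_1+\dots+s_j$. Then
\begin{equation}\label{eq:anti}
S_0=0,\qquad S_{j+n}=S_n-S_j,
\end{equation}
so $S=S(s)$ is a closed walk. We write $R(s)$ for its range.

\begin{prop}\label{prop:walks}
For every $w\geq2$, we have $\log_3|\varpi^{w-2}\Sha|=\sum_s\ex_w(S(s))$, where $s$ runs over all words.
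\end{prop}

\begin{proof}
\textbf{Step 1 --} By balanced ternary expansion, the formula $i=m/2+\sum_{j=1}^ns_j3^{n-j}$ is a bijection from the non-zero words to $I$. Since $3^n\equiv-1\pmod m$, multiplication by $3$ corresponds to the shift $s\mapsto(s_2,\dots,s_n,-s_1)$.

Fix $s\neq0$, and let $\eta_j$ be the first non-zero term among $s_{j+1},s_{j+2},\dots$. The condition $i>5m/6$ means $\sum_js_j3^{n-j}>3^{n-1}$, which is equivalent to $s_1=\eta_1=1$. (For $s=(1,0,\dots,0)$ we have $\eta_1=-1$.) Likewise $i<m/6$ is equivalent to $s_1=\eta_1=-1$. Put
\[
h_j=S_j+(\eta_j-1)/2.
\]
Then $h_{j+1}-h_j$ is $0$ if $s_{j+1}=0$, and $(s_{j+1}+\eta_{j+1})/2$ otherwise. So $h=h(s)$ is a closed walk with
\begin{equation}\label{eq:steps}
h_{j+1}-h_j=\varepsilon(3^ji).
\end{equation}

The number $h_j$ is the lower endpoint of the first non-zero step of $S$ after time $j$. This step has an endpoint $\leq a$ if and only if $h_j\leq a$. It has an endpoint $\geq a+w$ if and only if $h_j\geq a+w-1$. No step does both, as $w\geq2$. Hence $\nu(h;a,a+w-1)=\nu(S;a,a+w)$, and
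\begin{equation}\label{eq:trim}
\ex_{w-1}(h)=\ex_w(S).
\end{equation}

\textbf{Step 2 --} We make $\Phi$ linear by extending scalars. Write $H_i\otimes_{\Z_3}W=\bigoplus_{j\in\Z/2n}H_{i,j}$, where $\alpha\otimes1$ acts on $H_{i,j}$ as $1\otimes\sigma^{-j}(\alpha)$ for $\alpha\in W$. Let $W$ act through the second factor. For $i\in I$, each $H_{i,j}$ is free of rank one over $\Lambda$. The map $\Phi\otimes1$ is $\Lambda$-linear and sends $H_{i,j}$ onto $\varpi^{-\varepsilon(i)}H_{3i,j+1}$.

The set $I\times\Z/2n$ is the disjoint union of the cycles $\{(3^ji,j)\}_j$, one for each $i\in I$. Fix $i$, with word $s$. Choose $e_0$ with $H_{i,0}=\varpi^{h_0}\Lambda e_0$, and put $e_j=(\Phi\otimes1)^je_0$. Then $e_{2n}=e_0$, and \eqref{eq:steps} gives $H_{3^ji,j}=\varpi^{h_j}\Lambda e_j$. By \eqref{eq:mazur}, the corresponding summand of $N\otimes W$ is $\varpi^{\max(h_j,h_{j+1})}\Lambda e_j$. Propositions \ref{prop:coker} and \ref{prop:frob} now give
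\[
\Sha\otimes_{\Z_3}W\cong\bigoplus_{s\neq0}\mathcal T(h(s)).
\]
The length of $\varpi^{w-2}\Sha\otimes W$ over $\Lambda$ is $\log_3|\varpi^{w-2}\Sha|$. We conclude by lemma \ref{lem:polygon} and \eqref{eq:trim}, since the zero word contributes nothing.
\end{proof}

\subsection{Counting the walks}

By \eqref{eq:anti}, the set of values of $S$ is symmetric about $S_n/2$. Hence
\begin{equation}\label{eq:range}
R(s)=\max_{0\leq j\leq n}|2S_j-S_n|,\qquad R(s)\equiv S_n\pmod 2.
\end{equation}

\begin{lemma}\label{lem:range}
For $w\geq1$, exactly $2w\,a_n(w)$ words satisfy $R(s)\geq w$ and $R(s)\equiv w\pmod2$. Moreover $\sum_sR(s)=\rho_n$.
\end{lemma}

\begin{proof}
Consider the words with $R(s)<w$ and $R(s)\equiv w\pmod 2$. Translation by $a=(w-S_n)/2$ identifies them with the paths of $n$ steps in $\{-1,0,1\}$ that go from some $a$ to $w-a$ inside the open interval $(0,w)$. For fixed $a$, the reflection principle counts these paths as
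\[
\sum_{l\in\Z\text{ odd}}\big(\tau(n,lw-2a)-\tau(n,lw)\big).
\]
This vanishes for $a=0$, so we may sum over $0\leq a<w$. The first terms then count all words with $S_n\equiv w\pmod2$, and the second terms add up to $2w\,a_n(w)$. This proves the first claim.

An integer $R\geq0$ is twice the number of $w\in[1,R]$ with $w\equiv R\pmod2$, minus $1$ if $R$ is odd. Summing over the words gives \eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{lem:up}
For $w\geq2$, we have $\sum_s\sum_a\nu(S(s);a,a+w)=2nU_w$, where $U_w=a_n(w)+a_{n-1}(w)$. Moreover $U_2=(3^{n-1}-1)/2$.
\end{lemma}

\begin{proof}
Count each upcrossing at its last low time. The shift permutes the words, so the sum is $2nU$, where $U$ counts the words such that $S_1,S_2,\dots$ reaches $w$ before taking a value $\leq0$. If $0<S_j<w$ for $1\leq j\leq n$, then $S$ never reaches $w$, by \eqref{eq:anti}. So $U$ counts the words with $s_1=1$ whose first exit from $(0,w)$ occurs at $w$, at a time $\leq n$. For $w=2$ this means that the first non-zero term among $s_2,\dots,s_n$ exists and is $1$, which gives $(3^{n-1}-1)/2$ words.

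Define $\psi:\Z\to\Z$ by $\psi(x)=0$ for $|x|<w$, $\psi(w)=1$ and $\psi(x+2w)=\psi(x)+2$. Then $\psi(x)+\psi(-x)=0$ and $\psi(w+x)+\psi(w-x)=2$. Reflecting each path after its first exit from $(0,w)$, we get
\[
U=\sum_{s\,:\,s_1=1}\psi(S_n)=\frac12\sum_{x\in\Z}\tau(n-1,x)\big(\psi(x+1)-\psi(x-1)\big).
\]
Each odd multiple $lw$ contributes $1,2,1$ to the last bracket at $x=lw-1,\,lw,\,lw+1$, and nothing else contributes. Hence $U=\sum_{l\geq1\text{ odd}}\big(\tau(n,lw)+\tau(n-1,lw)\big)=U_w$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $w\geq2$. There is a word $s$ with $\ex_w(S(s))>0$ if and only if $n\geq3w$.
\end{lemma}

\begin{proof}
If $n\geq3w$, take $w$ letters $1$, then $w$ letters $-1$, then $w$ letters $1$, then zeros. This walk has three upcrossings of $[0,w]$.

Conversely, suppose that an interval $J$ of length $w$ has at least two upcrossings. A closed walk has as many downcrossings as upcrossings, so by \eqref{eq:anti} the same holds for $J'=S_n-J$. Let $g\in[0,w]$ be the length of $J\cap J'$, taken to be $0$ if this is empty.

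Suppose $g>0$, and let $u\geq2$ be the number of upcrossings of $J\cap J'$. Its low and high times form $2u$ alternating blocks around $\Z/2n$. The involution $j\mapsto j+n$ preserves their cyclic order and exchanges low and high. So it moves each block by $u$ places, and $u$ is odd. Thus $u\geq3$.

In every case, $S$ has at least $3g+2\cdot2(w-g)\geq3w$ upward steps in a period. The number of upward steps is the number of non-zero letters of $s$, which is at most $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
By proposition \ref{prop:walks}, \eqref{eq:ex} and lemma \ref{lem:up},
\begin{equation}\label{eq:length}
\log_3|\varpi^{w-2}\Sha|=2nU_w-\sum_s(R(s)-w+1)_+\qquad(w\geq2).
\end{equation}
Only the zero word has range $0$. So for $w=2$ the right side is $n(3^{n-1}-1)-(\rho_n-q+1)$, by lemma \ref{lem:range}. Together with \eqref{eq:BSD}, this proves part 1.

Subtracting \eqref{eq:length} for $w+1$ from \eqref{eq:length} for $w$ gives $2n(U_w-U_{w+1})-\#\{s:R(s)\geq w\}$. By lemma \ref{lem:range}, the last cardinality is $2w\,a_n(w)+2(w+1)\,a_n(w+1)$. This proves part 2.

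Finally, $3^j\Sha=\varpi^{2j}\Sha$ is non-zero if and only if $n\geq6(j+1)$, by proposition \ref{prop:walks} and lemma \ref{lem:exp}. This proves part 3.
\end{proof}

\section{Proof of theorem \ref{thm:B}}\label{sec:B}

By \eqref{eq:geom} we may work over $\bar k$. For $f,g\in\bar k[t]$, write $f\approx g$ if $f-g=x^3-x$ for some $x\in\bar k[t]$. This relation is compatible with sums and with substitution of a polynomial for $t$, and $f^3\approx f$. We look for a polynomial $y$ of small degree such that $y^2\approx t^{q+1}$.

\subsection{A polynomial identity}

Define the continuants $C_j\in\F_3[t]$ by
\[
C_{-1}=0,\qquad C_0=1,\qquad C_{j+1}=t^{3^j}C_j-C_{j-1}.
\]
Then $\deg C_j=(3^j-1)/2$ for $j\geq0$.

\begin{lemma}\label{lem:identity}
For $j\geq0$, the polynomial $Y_j=C_{j-1}C_j^2+t^{3^j}C_j^3-t^{2\cdot3^j}C_{j-1}^3$ satisfies
\[
Y_j^2=t^{3^j+1}-C_{j-1}^6+C_{j-1}^2,\qquad C_{j-1}Y_j=\sum_{i=0}^{j-1}t^{2\cdot3^i}.
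\]
\end{lemma}

\begin{proof}
Write $(A,B,T,Y)=(C_{j-1},C_j,t^{3^j},Y_j)$, and use primes for the index $j+1$. Then $A'=B$, $B'=TB-A$ and $T'=T^3$, so $B'^3-T'A'^3=-A^3$. It follows that $A^4+B(B^3-TA^3)$ does not depend on $j$. Its value at $j=0$ gives
\[
A^4+B^4-TA^3B=1,\qquad\text{hence}\qquad BY=AB^3+T(1-A^4).
\]
Also $Y'=B(TB-A)^2-T^3A^3=TY+A^2B$. Using these three equalities, we find
\begin{align*}
A'Y'&=TAB^3+T^2(1-A^4)+A^2B^2=AY+T^2,\\
Y'^2&=T^2Y^2-TA^2\big(AB^3+T(1-A^4)\big)+A^4B^2=T^2(Y^2+A^6-A^2)+B^2-B^6.
\end{align*}
Both claims follow by induction from $Y_0=t$.
\end{proof}

\begin{prop}\label{prop:family}
Let $Q=3^d$ with $d\geq1$, and let $c_1\in\bar k^\times$, $c_0\in\bar k$. There is $y\in\bar k[t]$ of degree $(Q+1)/2$ with $y^2\approx c_1t^{Q+1}+c_0t^2$.
\end{prop}

\begin{proof}
A monomial works if $c_0=0$, so assume $c_0\neq0$. Let $\xi\in\bar k\smallsetminus\F_Q$, put $\gamma=\xi^{Q/3}$, and choose $\alpha$ with $\alpha^4=1-\gamma^2\neq0$. By lemma \ref{lem:identity}, the polynomial $y_0=\alpha^3Y_d+\alpha\gamma\,C_{d-1}$ has degree $(Q+1)/2$, and
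\[
y_0^2=\alpha^6t^{Q+1}-(\alpha^2C_{d-1}^2)^3+\alpha^2C_{d-1}^2+(\gamma^3-\gamma)\sum_{i=0}^{d-1}t^{2\cdot3^i}.
\]
Replacing the $i$-th term of the last sum by its $3^i$-th root makes the coefficients telescope. So
\[
y_0^2\approx\alpha^6t^{Q+1}+(\xi^Q-\xi)\,t^2,\qquad\text{with}\quad\alpha^{12}=(1-\xi^2)^Q.
\]

The quotient $(\xi^Q-\xi)^{Q+1}/(1-\xi^2)^Q$ is a non-constant polynomial in $\xi$ that vanishes on $\F_Q$. We can therefore choose $\xi\notin\F_Q$ at which it takes the value $c_0^{Q+1}/c_1^2$. Choose $\lambda$ with $(\xi^Q-\xi)\lambda^2=c_0$. Then $\alpha^6\lambda^{Q+1}=\pm c_1$. Multiplying $\alpha$ by $\sqrt{-1}$ if needed makes the sign positive, and $y=y_0(\lambda t)$ is as required.
\end{proof}

\subsection{Additive substitutions}

Let $Q>1$ be any power of $3$. A \emph{$Q$-form of level $l$} is a polynomial $\sum_{j=0}^lc_jt^{Q^j+1}$ with $c_l\neq0$. Expanding and taking $Q$-th roots of monomials gives, for $\alpha\in\bar k$ and $j\geq1$,
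\begin{equation}\label{eq:subst}
\begin{aligned}
\alpha(t^Q-t)^{Q^j+1}&\approx-\alpha t^{Q^{j+1}+1}+(\alpha+\alpha^{1/Q})t^{Q^j+1}-\alpha^{1/Q}t^{Q^{j-1}+1},\\
\alpha(t^Q-t)^2&\approx\alpha t^{Q+1}+(\alpha+\alpha^{1/Q})t^2.
\end{aligned}
\end{equation}
The following lemma is a version of the quotient construction of \cite{GV}.

\begin{lemma}\label{lem:descent}
Let $f$ be a $Q$-form of level $l\geq1$. There are a polynomial $A$ of degree $Q^{l-1}$ and a $Q$-form $g$ of level $1$ with $f\approx g(A)$.
\end{lemma}

\begin{proof}
It suffices to lower the level by one, when $l\geq2$, with a substitution of degree $Q$. For $f=\sum_jc_jt^{Q^j+1}$, put $\Theta(f)=\sum_j(c_j+c_j^{Q^{-j}})$. The map $\Theta$ is additive and vanishes on the right sides of \eqref{eq:subst}. We have
\[
\Theta(f(\lambda t))=\lambda\sum_{j=0}^l\big(c_j\lambda^{Q^j}+(c_j\lambda)^{Q^{-j}}\big).
\]
The $Q^l$-th power of the last sum is a polynomial in $\lambda$ of degree $Q^{2l}$ with linear term $c_l\lambda$. So it has a non-zero root, and after rescaling $t$ we may assume $\Theta(f)=0$.

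Now subtract right sides of \eqref{eq:subst} from $f$, so as to remove in turn the monomials of degree $Q^l+1,\dots,Q+1$. What remains is $\alpha t^2$ with $2\alpha=\Theta(f)=0$. Hence $f\approx f_1(t^Q-t)$ for a $Q$-form $f_1$ of level $l-1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
Let $Q=3^d$. We first find a polynomial $A$ of degree $3^{n-d}$ and a $Q$-form $g$ of level $1$ such that $g(A)\approx\alpha t^{q+1}$ for some $\alpha\neq0$.

If $d\mid n$, apply lemma \ref{lem:descent} to $t^{q+1}$, which is a $Q$-form of level $n/d$.

Otherwise $d$ is even, and $l=2n/d$ is odd and at least $3$. Put $Q_0=3^{d/2}$ and $u=t^{Q_0}-t$, and choose $\alpha\neq0$ with $\alpha^{Q_0}=-\alpha$. Then \eqref{eq:subst}, applied to $Q_0$, gives
\[
\alpha u^{Q_0^j+1}\approx\alpha t^{Q_0^{j-1}+1}-\alpha t^{Q_0^{j+1}+1},\qquad\alpha u^2\approx\alpha t^{Q_0+1}.
\]
Summing over $j=2,4,\dots,l-1$ yields
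\[
\alpha t^{q+1}\approx\alpha u^2-\alpha\sum_{i=1}^{(l-1)/2}u^{Q^i+1}.
\]
The right side is a $Q$-form of level $(l-1)/2$ in $u$. Lemma \ref{lem:descent} provides $A$, of degree $Q_0\,Q^{(l-3)/2}=3^{n-d}$ in $t$.

In both cases, we apply proposition \ref{prop:family} to $g$, substitute $A$ for $t$, and rescale $t$. We obtain $x,y\in\bar k[t]$ with
\[
y^2=x^3-x+\beta^{-3}t^{q+1},\qquad 2\deg y=q+3^{n-d}>q+1.
\]
So $\deg x=3^{n-1}+3^{n-1-d}\geq2\chi$. The point $P=(\beta x,\beta^{3/2}y)$ lies on $E$, and it is defined over $K$ by \eqref{eq:geom}.

On the model \eqref{eq:infty}, its first coordinate has valuation $2\chi-\deg x\leq0$. So $P$ avoids the singular point, and $P\in L_n$. It does not meet the zero section above $\mathbb A^1$, so $2(P\cdot O)=\deg x-2\chi$. By \eqref{eq:height}, $\hat h(P)=\deg x$. The lower bound $\ell_n\geq2\chi=3^{n-1}+1$ is Shioda's, and it also follows from \eqref{eq:height}.
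\end{proof}

\section{Proof of corollary \ref{cor:A}}\label{sec:C}

\subsection{Size of the regulator and of the packing density}

\begin{lemma}\label{lem:asymp}
The sequence $\rho_n/3^n$ is non-decreasing, and
\[
\rho_n/3^n=\sqrt{\pi^3n/12}-1+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:range}, $R$ is a convex function of the word, and it is unchanged when a zero is appended. So $R(s,1)+R(s,0)+R(s,-1)\geq3R(s)$, and $\rho_{n+1}\geq3\rho_n$.

Let $\sigma^*(j)$ be the sum of the divisors $w$ of $j$ with $j/w$ odd. Since $2a_n(1)=(3^n-(-1)^n)/2$, definition \eqref{eq:rho} gives
\[
\rho_n/3^n=4\sum_{j\geq1}\sigma^*(j)\,3^{-n}\tau(n,j)-\tfrac12+O(3^{-n}).
\]
Put $v=2n/3$. The steps of the walk are bounded and symmetric, so the local limit theorem with remainder \cite[Ch.~VII, \S3]{Pe} gives, uniformly in $j$,
\[
3^{-n}\tau(n,j)=\frac{e^{-j^2/2v}}{\sqrt{2\pi v}}+O\big(n^{-3/2}(1+|j|/\sqrt n)^{-4}\big).
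\]
As $\sum_{j\leq X}\sigma^*(j)=O(X^2)$, the remainders contribute $O(n^{-1/2})$ in total. By Mellin inversion,
\[
\sum_{j\geq1}\sigma^*(j)e^{-j^2/2v}=\frac1{2\pi i}\int_{\operatorname{Re}u=3}\tfrac12\Gamma(u/2)\,(2v)^{u/2}\,\zeta(u-1)\zeta(u)(1-2^{-u})\,du.
\]
Move the contour to $\operatorname{Re}u=0$, where the factor $1-2^{-u}$ cancels the pole of $\Gamma$. The residues at $u=2$ and $u=1$ show that the sum is $\pi^2v/8-\sqrt{2\pi v}/8+O(1)$. Multiplying by $4/\sqrt{2\pi v}$ and subtracting $1/2$ gives the result.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:A}]
Part 1 follows from theorem \ref{thm:A}, from \eqref{eq:minM} and from $[M_n:L_n]=3$. In particular,
\begin{equation}\label{eq:excess}
2^rD(L_n)=\frac{(\pi\ell_n)^q}{q!}\,3^{(q-\rho_n)/2-1}.
\end{equation}

Put $\theta_n=\sqrt{3\ell_n/q}$ for $n\geq3$. Stirling's formula and lemma \ref{lem:asymp} give
\[
D(L_n)^{1/r}\sim\frac12\sqrt{\frac{\pi e\,\ell_n}{q}}\;3^{(1-\rho_n/q)/4}\sim\theta_n\frac{\sqrt{\pi e}}2\,3^{-\sqrt{\pi^3n/192}}.
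\]
Since $n\log3=\log r-\log2$, the last factor is asymptotic to $e^{-c\sqrt{\log r}}$. The properties of $\theta_n$ follow from theorem \ref{thm:B}. The same computation, using \eqref{eq:minM}, applies to $M_n$. This proves part 2.

For $n=1,\dots,5$, the bound $\ell_n\geq3^{n-1}+1$ shows that \eqref{eq:excess} exceeds $2^4$, $2^{10}$, $2^{21}$, $2^{38}$ and $2^{47}$ respectively. For $n\geq6$ we use $q!>(q/e)^q$. It then suffices to show that
\[
\pi e\,\ell_n/q<3^{(\rho_n/q-1)/2}.
\]
For $n=6$, theorem \ref{thm:B} with $d=4$ gives $\ell_6\leq246$. The left side is then less than $2.89$, and the right side exceeds $2.96$. For $n\geq7$, taking $d=2$ bounds the left side by $10\pi e/27<3.17$. By lemma \ref{lem:asymp}, the right side is at least its value for $n=7$, which exceeds $3.5$. This proves part 3.
\end{proof}

\subsection{Discussion of the sharpness of the bounds}\label{sec:sharp}

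The regulator, the group $\Sha$ and the density of $M_n$ are now known exactly for every $n$. For the narrow lattice, the ratio of $\delta(L_n)$ to the lower bound in \eqref{eq:old} is
\[
|\Sha|^{1/2}\Big(\frac{\ell_n}{3^{n-1}+1}\Big)^{q}.
\]
We have $\ell_n=3^{n-1}+1$ for $n\leq3$ by \cite[\S3.3]{Le1}, and theorem \ref{thm:B} recovers this for $n=2,3$. So \eqref{eq:old} is an equality for $n\leq3$ and is strict for all $n\geq6$. For $n=4,5$ it is an equality if and only if $\ell_n=3^{n-1}+1$.

We have not determined $\ell_n$ exactly for general $n$. For composite $n$, theorem \ref{thm:B} leaves a relative error of at most $3^{-\sqrt n}$, which does not affect the asymptotic value of $D(L_n)^{1/r}$. For prime $n$, we do not know whether $\theta_n$ tends to $1$.

\section*{List of symbols}

\begin{tabular}{ll}
$q,\ m,\ r,\ \chi$ & $3^n$, $q+1$, $2q$, $(q+3)/6$\\
$M_n,\ L_n,\ \ell_n$ & full lattice, narrow lattice, minimal norm of $L_n$\\
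$\tau(n,j),\ a_n(w),\ \rho_n$ & trinomial coefficients, and the sums in \eqref{eq:rho}\\
$\omega,\ \varpi,\ \Lambda$ & automorphism of order $3$, $\omega-\omega^2$, the ring $\Z[\omega]\otimes W$\\
$H,\ \Phi,\ N$ & $H^2_\cris(\X/W)$, $F/3$, $H\cap\Phi^{-1}H$\\
$S(s),\ R(s)$ & closed walk of a word $s$, and its range\\
$\nu,\ \ex_v$ & number of upcrossings, number of repeated upcrossings of length $v$
\end{tabular}

\end{document}
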